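\documentclass{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{thm}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{subrem}[equation]{Remark}

\title[Bondal's conjecture in positive characteristic]{The failure of Bondal's
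  conjecture in every positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Bondal conjectured that the locus where a Poisson structure on a complex Fano
  manifold has rank at most $2k$ is of dimension at least $2k+1$. We show that
  the corresponding statement is false in every positive characteristic and for
  every $k$, already on projective spaces. In fact, the locus can be empty. The
  examples come from quadratic Poisson brackets on polynomial rings, which are
  built from a nilpotent Lie algebra attached to a cubic form. In characteristic
  two, the predicted bound fails on $\bP^n$ whenever $n \geq 2k+3$. The
  conjecture over the complex numbers is not decided here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

Let $X$ be a smooth projective variety of dimension $n$ and $\pi$ a bivector
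field on $X$. Write $D_{2k}(\pi)$ for the set of points where $\pi$ has rank at
most $2k$. The expected codimension of this set is $\binom{n-2k}{2}$. In
particular, one does not expect $\pi$ to have any zeros once $n \geq 4$. Bondal
predicted that the Jacobi identity forces a very different behavior.

\begin{conjecture}[Bondal's conjecture, \cite{Bondal}]\label{conj:bondal}
  Let $\pi$ be a Poisson structure on a complex Fano manifold $X$. If $0 \leq 2k
  < \dim X$, then $D_{2k}(\pi)$ has a component of dimension at least $2k+1$.
\end{conjecture}

The conjecture was proved for threefolds by Polishchuk \cite{Pol}, for fourfolds
by Gualtieri and Pym \cite{GP}, and recently for fivefolds by Druel, Pereira, Pym
and Touzet \cite{DPPT}. Taken together, these papers establish it whenever $\dim
X - 2k \leq 5$. We refer to \cite{Beauville} for a discussion of the problem and
to \cite{Aza} for further partial results.

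All these proofs use Bott's vanishing theorem, applied to an ample line bundle
that carries the structure of a Poisson module. This argument is algebraic in
nature, and so is the statement of the conjecture. One is led to ask whether the
bound holds over every algebraically closed field, as the usual existence theorems
for degeneracy loci do. To our knowledge this question has not been answered, and
no Poisson structure on a Fano manifold that violates the bound has appeared in
the literature. We give a negative answer in every positive characteristic.

From now on, $\kk$ denotes an algebraically closed field of characteristic $p>0$,
and all varieties are defined over $\kk$.

\subsection{Main results}

Call a Poisson structure on $\bP^n$ \emph{quadratic} if it is induced by a
Poisson bracket of degree zero on the homogeneous coordinate ring. This condition
makes $\sO_{\bP^n}(1)$ a Poisson module.

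\begin{thm}[Poisson structures without points of small rank]\label{thm:main}
  Let $k \geq 0$ and $d > k + \sqrt{12k+1}$ be integers, let $q \geq 4$ be a power
  of $p$, and set $N := q^{2d}$. Then $\bP^{N-1}$ carries a quadratic Poisson
  structure $\pi$ with
  $$
  D_{2k}(\pi) = \emptyset.
  $$
  More generally, for all integers $a \geq 1$ and $b \geq 0$ the space
  $\bP^{aN+b-1}$ carries a quadratic Poisson structure for which $D_0(\pi) =
  D_{2k}(\pi)$ is a linear subspace of dimension $b-1$.
\end{thm}

\begin{subrem}
  For $k=0$ one may take $d=2$. If $p \geq 5$, this gives a nowhere vanishing
  Poisson structure on $\bP^{p^4-1}$, and one with a single zero on $\bP^{p^4}$.
\end{subrem}

One might suspect that the failure is caused by the vanishing of the anticanonical
degree modulo $p$, since this renders Bott's theorem useless. That is not the
reason.

\begin{cor}[Examples whose degree is prime to $p$]\label{cor:degree}
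  For every $k \geq 0$ there exists a smooth Fano variety $X$ with a Poisson
  structure $\pi$ such that $D_{2k}(\pi) = \emptyset$ and such that $p$ does not
  divide $(-K_X)^{\dim X}$.
\end{cor}

In characteristic two, a simpler construction works in all dimensions.

\begin{thm}[Degeneracy loci in characteristic two]\label{thm:two}
  Assume that $p=2$. For every $n \geq 1$ there exists a quadratic Poisson
  structure $\pi$ on $\bP^n$ such that
  $$
  \dim D_{2k}(\pi) \leq n - \binom{n-2k}{2} \quad \text{whenever } 0 \leq 2k < n,
  $$
  where a set of negative dimension is empty. In particular, $\dim D_{2k}(\pi) \leq
  2k$ whenever $n \geq 2k+3$.
\end{thm}

\begin{subrem}
  The range $n \geq 2k+3$ is optimal. If $n = 2k+1$, then $D_{2k}(\pi) = \bP^n$. If
  $n = 2k+2$, then $D_{2k}(\pi)$ is the zero set of the Pfaffian of $\pi$, a
  section of $\sO_{\bP^n}(n+1)$.
\end{subrem}

\begin{rem}[Relationship with the complex case]
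  Our results do not prove or disprove Conjecture~\ref{conj:bondal} itself. The
  dimensions in Theorem~\ref{thm:main} grow with $p$, and the representation that
  we use has no finite-dimensional analogue in characteristic zero. What the
  results do show is that no proof of the conjecture can be independent of the
  characteristic, not even for the mere existence of a zero on projective space.
\end{rem}

\subsection{Idea of proof, plan of the paper}

An action of a symplectic Lie algebra on a variety induces a Poisson structure.
This construction goes back to Drinfeld \cite{Drinfeld}. We recall it in
Section~\ref{sec:symplectic}, with a proof that is valid in all characteristics.
The rank at a point can be read off from the stabilizer of that point.

Over the complex numbers, a solvable Lie algebra acting on projective space has a
fixed point by Lie's theorem, and the Poisson structure vanishes there. It is
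classical that Lie's theorem fails in characteristic $p$, for instance for the
Heisenberg algebra acting on truncated polynomials, cf.~\cite[Ch.~II]{Jacobson}.
The absence of fixed points is not enough for us, because the Poisson structure
vanishes wherever the stabilizer is coisotropic. In Section~\ref{sec:cubic} we
therefore enlarge the Heisenberg algebra by a differential operator of order three
and by its commutators with the coordinate functions. Section~\ref{sec:rank} shows
that a point of small rank forces the symbol of this operator to vanish on a large
isotropic subspace, which does not happen for a general symbol. The main results
are deduced in Sections~\ref{sec:anyp} and~\ref{sec:two}.

\part{TECHNIQUES}

\section{Notation and conventions}

A bilinear form $\omega$ is \emph{alternating} if $\omega(u,u)=0$ for all $u$, and
\emph{symplectic} if it is alternating and non-degenerate. Alternating forms have
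even rank in every characteristic. The orthogonal complement of a subspace $U$
with respect to a symplectic form is written as $U^\perp$. The annihilator of $U$
in the dual space is written as $U^0$.

\begin{defn}[Poisson structure]
  A \emph{Poisson structure} $\pi$ on a smooth variety $X$ is an alternating
  $\kk$-bilinear bracket $\{\cdot,\cdot\}$ on $\sO_X$ that is a derivation in each
  argument and satisfies the Jacobi identity. Its \emph{rank} $\rk_x \pi$ at a closed
  point $x$ is the rank of the alternating form $(df,dg) \mapsto \{f,g\}(x)$ on the
  cotangent space at $x$.
\end{defn}

\begin{notation}[Projective spaces]\label{not:proj}
  We write $\bP(V) = \Proj \Sym(V^*)$ for the space of lines in a vector space $V$.
  A Poisson bracket on $\Sym(V^*)$ has \emph{degree zero} if the bracket of two
  linear forms is a quadratic form. Such a bracket extends to all localizations and
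  preserves their degree zero parts, so it induces a Poisson structure on $\bP(V)$.
\end{notation}

\section{Poisson structures from symplectic Lie algebras}
\label{sec:symplectic}

\begin{defn}[Symplectic Lie algebra]
  A \emph{symplectic Lie algebra} is a finite-dimensional Lie algebra $\fg$ with a
  symplectic form $\omega$ such that
  \begin{equation}\label{eq:cocycle}
    \omega([u,v],w) + \omega([v,w],u) + \omega([w,u],v) = 0
    \quad \text{for all } u,v,w \in \fg.
  \end{equation}
  If $\fs \subseteq \fg$ is a subspace, set $r(\fs) := \rk (\omega|_{\fs^\perp})$.
\end{defn}

An \emph{action} of $\fg$ on a smooth variety $X$ is a homomorphism from $\fg$ to
the Lie algebra of vector fields. The \emph{stabilizer} of a point $x$ is the
subalgebra $\fs_x := \ker(\fg \to T_xX)$.

\begin{lem}[The induced Poisson structure]\label{lem:drinfeld}
  Let $(\fg,\omega)$ be a symplectic Lie algebra that acts on a smooth variety $X$.
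  For a local function $f$, define a local section $u_f$ of $\sO_X \otimes \fg$ by
  requiring that $\omega(u_f,v) = v \cdot f$ for all $v \in \fg$. Then
  $$
  \{f,g\} := \omega(u_f,u_g)
  $$
  is a Poisson structure $\pi$, and $\rk_x \pi = r(\fs_x)$ for every $x \in X$.
\end{lem}

\begin{proof}
  Choose a basis $(e_i)$ of $\fg$. There is a constant alternating matrix
  $(c^{ij})$ such that
  $$
  u_g = \sum_{i,j} c^{ij} (e_j g)\, e_i \qquad \text{and} \qquad
  \{f,g\} = \sum_{i,j} c^{ij} (e_i f)(e_j g).
  $$
  The bracket is thus an alternating biderivation. Expand
  $$
  J := \{\{f,g\},h\} + \{\{g,h\},f\} + \{\{h,f\},g\}.
  $$
  In each term, exactly one of the three functions is differentiated twice. The
  terms in which this function is $f$ come from the first and the third summand, and
  add up to
  $$
  \sum_{i,j,l,m} c^{ij} c^{lm} \bigl( e_l e_i f - e_i e_l f \bigr)(e_j g)(e_m h)
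  = \omega\bigl(u_f, [u_h,u_g]\bigr) = \omega\bigl([u_g,u_h],u_f\bigr).
  $$
  Here the bracket of $\fg$ is extended $\sO_X$-bilinearly. Summing over the cyclic
  permutations of $f,g,h$ and using \eqref{eq:cocycle}, we obtain $J=0$.

  The image of $T_x^*X \to \fg^*$ is the annihilator of $\fs_x$. Hence $df \mapsto
  u_f(x)$ is a surjection $T^*_xX \to \fs_x^\perp$. The form defined by $\pi$ on
  $T_x^*X$ is the pull-back of $\omega|_{\fs_x^\perp}$, so the two forms have the
  same rank.
\end{proof}

\begin{rem}[Linear actions]\label{rem:linear}
  If $V$ is a finite-dimensional $\fg$-module, then $\fg$ acts on $\Sym(V^*)$ by
  derivations that preserve the degree. Applied to the affine space $V$,
  Lemma~\ref{lem:drinfeld} gives a Poisson bracket of degree zero on $\Sym(V^*)$.
  This bracket induces the Poisson structure that the lemma attaches to the action
  on $\bP(V)$, which is therefore quadratic. The stabilizer of $[f] \in \bP(V)$ is
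  $\{u \in \fg \mid u \cdot f \in \kk f\}$.
\end{rem}

\section{The Lie algebra of a cubic form}
\label{sec:cubic}

\begin{assumption}\label{ass:setup}
  In Sections~\ref{sec:cubic} and \ref{sec:rank}, let $W$ be a vector space of
  dimension $2d$ with a symplectic form $s$, and let $\varphi : \Sym^3 W \to \kk$ be
  a linear map.
\end{assumption}

We think of $\varphi$ as a symmetric trilinear form $(x,y,z) \mapsto \varphi(xyz)$.
With this convention the characteristics two and three need no separate treatment.

\subsection{Definition of the Lie algebra}

Let $B(W)$ and $C(W)$ be two copies of $W$, let $A(W^*)$ be a copy of $W^*$, and
consider the graded vector space
$$
\fg := \underbrace{\kk T}_{\text{weight } -1} \oplus
\underbrace{C(W)}_{\text{weight } 1} \oplus
\underbrace{B(W)}_{\text{weight } 2} \oplus
\underbrace{A(W^*)}_{\text{weight } 3} \oplus
\underbrace{\kk E}_{\text{weight } 5}.
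$$
For $x,y \in W$, write $\varphi_{xy} \in W^*$ for the linear form $z \mapsto
\varphi(xyz)$.

\begin{prop}[Construction of $(\fg,\omega)$]\label{prop:algebra}
  For $x,y \in W$ and $\alpha \in W^*$, set
  \begin{equation}\label{eq:bracket}
    [T,B(y)] = C(y), \quad [C(x),B(y)] = A(\varphi_{xy}), \quad
    [A(\alpha),B(y)] = \alpha(y) E
  \end{equation}
  and
  \begin{equation}\label{eq:omega}
    \omega(T,E) = 1, \quad \omega\bigl(A(\alpha),C(x)\bigr) = \alpha(x), \quad
    \omega\bigl(B(x),B(y)\bigr) = s(x,y).
  \end{equation}
  Extend both to alternating bilinear maps that vanish on all other pairs of
  summands. Then $(\fg,\omega)$ is a symplectic Lie algebra. The bracket adds weights,
  and $\omega$ pairs two summands only if their weights add up to $4$.
\end{prop}

\begin{proof}
  The last sentence and the non-degeneracy of $\omega$ are visible from the formulas.
  Set
  $$
  \fm := \kk T \oplus C(W) \oplus A(W^*) \oplus \kk E,
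  $$
  and define $\delta_y : \fm \to \fm$ by $\delta_y(u) := [u,B(y)]$. We have
  $$
  \delta_z \delta_y T = A(\varphi_{yz}) \qquad \text{and} \qquad
  \delta_z \delta_y C(x) = \varphi(xyz) E,
  $$
  while $\delta_z\delta_y$ annihilates $A(W^*) \oplus \kk E$. The operators $\delta_y$
  therefore commute. It follows that $\fg$ is a Lie algebra, namely a semidirect
  product of the abelian Lie algebras $B(W)$ and $\fm$.

  We check \eqref{eq:cocycle} for arguments that lie in $B(W)$ or in $\fm$. Both
  subalgebras are abelian, they are orthogonal to each other, and $[\fg,\fg] \subseteq
  \fm$. Hence all three terms vanish unless exactly one argument lies in $B(W)$. In
  that case, the identity reads
  $$
  \omega(\delta_y u, v) + \omega(u, \delta_y v) = 0 \quad \text{for } u,v \in \fm.
  $$
  It suffices to consider homogeneous $u$, $v$ whose weights add up to $2$. For $u =
  C(x)$ and $v = C(z)$, the left side is $\varphi_{xy}(z) - \varphi_{zy}(x) = 0$. For
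  $u = T$ and $v = A(\alpha)$, it is $-\alpha(y) + \alpha(y) = 0$.
\end{proof}

\subsection{The action on truncated polynomials}

The following proposition is the only step in the proof of Theorem~\ref{thm:main}
that needs positive characteristic. Set
$$
\fn := C(W) \oplus A(W^*) \subset \fg.
$$

\begin{prop}[A finite-dimensional representation]\label{prop:rep}
  Let $q \geq 4$ be a power of $p$. There exists a $\fg$-module $V$ of dimension
  $q^{2d}$ on which $E$ acts as the identity and every element of $\fn$ acts
  nilpotently.
\end{prop}

\begin{proof}
  Let $S := \Sym W$, and let $\Delta : S \to S \otimes S$ be the algebra homomorphism
  with $\Delta(y) = y \otimes 1 + 1 \otimes y$ for $y \in W$. For a linear functional
  $\lambda$ on $S$, set
  $$
  \partial_\lambda := (\lambda \otimes \id) \circ \Delta : S \to S.
  $$
  These operators commute with each other, because $\Delta$ is coassociative and
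  cocommutative. For $g \in S$, define $\lambda_g$ by $\lambda_g(f) := \lambda(gf)$.
  If $\Delta(g) = g \otimes 1 + 1 \otimes g$, then
  \begin{equation}\label{eq:leibniz}
    \partial_\lambda(gf) - g\, \partial_\lambda(f) = \partial_{\lambda_g}(f)
    \quad \text{for all } f \in S.
  \end{equation}

  Regard a functional on $\Sym^j W$ as a functional on $S$ that vanishes in all other
  degrees. The corresponding operator lowers degrees by $j$, and for $j=0$ it is a
  scalar. Let $B(y)$ act on $S$ as multiplication by $y$, and let
  $$
  T \mapsto \partial_\varphi, \qquad C(x) \mapsto \partial_{\varphi_x}, \qquad
  A(\alpha) \mapsto \partial_\alpha, \qquad E \mapsto \id.
  $$
  Equation~\eqref{eq:leibniz} with $g = y \in W$ gives the three
  relations~\eqref{eq:bracket}. All other commutators vanish, so $S$ is a
  $\fg$-module.

  Let $y_1, \dots, y_{2d}$ be a basis of $W$. Since $q$ is a power of $p$, we have
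  $\Delta(y_i^q) = y_i^q \otimes 1 + 1 \otimes y_i^q$. Since $q \geq 4$, each of the
  functionals used above vanishes on all multiples of $y_i^q$. By \eqref{eq:leibniz},
  the action of $\fg$ commutes with multiplication by $y_i^q$. It therefore descends to
  $$
  V := S/(y_1^q, \dots, y_{2d}^q).
  $$
  This is a graded vector space of dimension $q^{2d}$. The elements of $\fn$ lower
  degrees, so they act nilpotently.
\end{proof}

\begin{rem}[The bivector field]
  If $y_1, \dots, y_{2d}$ is a symplectic basis with $s(y_i,y_{d+i}) = 1$, and if
  $y_1^*, \dots, y_{2d}^*$ is the dual basis, then the Poisson structure of
  Lemma~\ref{lem:drinfeld} is given by
  $$
  \pi = T \wedge E + \sum_{i=1}^{2d} A(y_i^*) \wedge C(y_i) +
  \sum_{i=1}^{d} B(y_i) \wedge B(y_{d+i}).
  $$
  The first term vanishes on $\bP(V)$. Its role is to make the Jacobi identity hold
  on the homogeneous coordinate ring.
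\end{rem}

\section{The rank estimate}
\label{sec:rank}

\subsection{Admissible subalgebras}

We only need one property of the stabilizers.

\begin{defn}[Admissible subalgebra]
  A subalgebra $\fs \subseteq \fg$ is \emph{admissible} if $[\fs,\fs] \subseteq \fn$.
\end{defn}

\begin{lem}[Stabilizers are admissible]\label{lem:stab}
  Let $V$ be the module of Proposition~\ref{prop:rep}, and let $f \in V$ be non-zero.
  Any subalgebra $\fs \subseteq \fg$ with $\fs \cdot f \subseteq \kk f$ is admissible.
\end{lem}

\begin{proof}
  Let $u \in [\fs,\fs]$. Then $u \cdot f = 0$. By \eqref{eq:bracket}, we can write $u
  = v + cE$ with $v \in \fn$ and $c \in \kk$. Since $v$ acts nilpotently, $c$ is the
  only eigenvalue of $u$ on $V$. Hence $c=0$.
\end{proof}

\begin{notation}
  Let $\nu(\varphi)$ denote the largest dimension of an $s$-isotropic subspace $U
  \subseteq W$ such that $\varphi$ vanishes on $\Sym^3 U$.
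\end{notation}

\begin{prop}[Rank estimate]\label{prop:rank}
  Every admissible subalgebra $\fs \subseteq \fg$ satisfies
  $$
  r(\fs) \geq 2d - 2\nu(\varphi).
  $$
\end{prop}

\begin{proof}
  We first replace $\fs$ by a graded subalgebra, and then compute.

  \smallskip

  \paragraph{\it Reduction to the graded case} The grading defines an action of
  $\bG_m$ on $\fg$ by Lie algebra automorphisms. This action preserves $\fn$ and
  rescales $\omega$. In the Grassmannian of subspaces of dimension $\dim \fs$,
  consider the set of all $\fs'$ with
  $$
  [\fs',\fs'] \subseteq \fs', \qquad [\fs',\fs'] \subseteq \fn, \qquad
  r(\fs') \leq r(\fs).
  $$
  This set is non-empty, closed and $\bG_m$-stable, so it contains a fixed point. We
  may therefore assume that $\fs$ is graded. The five weights being distinct, we have
  $$
  \fs = \fs_0 \oplus C(W_1) \oplus B(W_2) \oplus A(W_3)
  $$
  for subspaces $\fs_0 \subseteq \kk T \oplus \kk E$, $W_1, W_2 \subseteq W$ and $W_3
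  \subseteq W^*$.

  \smallskip

  \paragraph{\it Consequences of admissibility} The bracket $[A(W_3),B(W_2)]$ lies in
  $\kk E \cap \fn = 0$. In other words,
  \begin{equation}\label{eq:ann}
    W_2 \subseteq W_3^0.
  \end{equation}
  Since $\fs$ is a subalgebra, $\varphi_{xy} \in W_3$ for all $x \in W_1$ and $y \in
  W_2$. Combined with \eqref{eq:ann}, this gives
  \begin{equation}\label{eq:null}
    \varphi(xyz) = 0 \quad \text{for all } x \in W_1 \text{ and } y,z \in W_2.
  \end{equation}

  \smallskip

  \paragraph{\it Computation of the rank} The decomposition $\fg = (\kk T \oplus \kk
  E) \oplus \fn \oplus B(W)$ is orthogonal, and $\fs$ is compatible with it. Hence so
  is $\fs^\perp$, and $r(\fs)$ is the sum of the ranks of $\omega$ on the three parts
  of $\fs^\perp$. We discard the first part. The second part is
  $$
  \fs^\perp \cap \fn = C(W_3^0) \oplus A(W_1^0).
  $$
  The rank of $\omega$ on this space is $2e_1$, where $e_1$ is the rank of the natural
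  pairing between $W_1^0$ and $W_3^0$. Thus
  $$
  e_1 = \dim W_3^0 - \dim (W_3^0 \cap W_1).
  $$
  The third part is $B(W_2^\perp)$. With $R := W_2 \cap W_2^\perp$, the rank of
  $\omega$ on it is
  $$
  2e_2 := 2d - \dim W_2 - \dim R.
  $$
  In summary, $r(\fs) \geq 2e_1 + 2e_2$.

  \smallskip

  \paragraph{\it End of proof} The radical of $s|_{W_2}$ is $R$. Hence $W_2$ contains
  an isotropic subspace $I$ of dimension $\frac12(\dim W_2 + \dim R) = d - e_2$. By
  \eqref{eq:ann}, the subspace $U := I \cap W_1$ has codimension at most $e_1$ in $I$.
  It is isotropic, and $\varphi$ vanishes on $\Sym^3 U$ by \eqref{eq:null}.
  Consequently,
  $$
  \nu(\varphi) \geq \dim U \geq d - e_1 - e_2 \geq d - \tfrac12\, r(\fs),
  $$
  as claimed.
\end{proof}

\subsection{General cubic forms}

It remains to make $\nu(\varphi)$ small.

\begin{lem}[Isotropic null spaces of a general cubic form]\label{lem:general}
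  Let $k \geq 0$ be an integer with $d > k + \sqrt{12k+1}$. If $\varphi$ is general,
  then $\nu(\varphi) \leq d-k-1$.
\end{lem}

\begin{proof}
  Set $m := d-k$, so that $2 \leq m \leq d$. The variety $G$ of $m$-dimensional
  isotropic subspaces of $W$ has dimension $m(2d-m) - \binom{m}{2}$. For $U \in G$, the
  functionals that vanish on $\Sym^3 U$ form a linear subspace of codimension
  $\binom{m+2}{3}$ in $(\Sym^3 W)^*$. We have
  $$
  \binom{m+2}{3} - \dim G = \frac{m}{6}\bigl(m^2 - 12k - 1\bigr) > 0.
  $$
  The union of these linear subspaces is therefore not dense in $(\Sym^3 W)^*$. Any
  $\varphi$ outside of it satisfies $\nu(\varphi) < m$.
\end{proof}

\part{THE PROOFS OF THE MAIN RESULTS}

\section{The case of arbitrary positive characteristic}
\label{sec:anyp}

\subsection{Setup}\label{ssec:setup}

Let $k$, $d$, $q$ and $N$ be as in Theorem~\ref{thm:main}. Choose a symplectic vector
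space $W$ of dimension $2d$ and a general $\varphi \in (\Sym^3 W)^*$. Let
$(\fg,\omega)$ be the symplectic Lie algebra of Proposition~\ref{prop:algebra}, and
let $V$ be the $N$-dimensional module of Proposition~\ref{prop:rep}. The results of
the first part combine as follows.

\begin{prop}\label{prop:summary}
  Let $\fg$ act on a smooth variety $X$, with induced Poisson structure $\pi$. If the
  stabilizer of a point $x \in X$ preserves a line in $V$, then $\rk_x \pi \geq 2k+2$.
\end{prop}

\begin{proof}
  The stabilizer $\fs_x$ is admissible by Lemma~\ref{lem:stab}.
  Lemma~\ref{lem:drinfeld}, Proposition~\ref{prop:rank} and Lemma~\ref{lem:general}
  then give $\rk_x \pi = r(\fs_x) \geq 2d - 2(d-k-1) = 2k+2$.
\end{proof}

\subsection{Proof of Theorem~\ref*{thm:main}}

Let $\fg$ act trivially on $\kk^b$, and consider
$$
X := \bP\bigl(V^{\oplus a} \oplus \kk^b\bigr) \cong \bP^{aN+b-1}.
$$
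By Remark~\ref{rem:linear}, the induced Poisson structure $\pi$ is quadratic. All
vector fields that come from $\fg$ vanish along the linear subspace $\bP(\kk^b)$,
and so does $\pi$. Any other point $x \in X$ is represented by a vector with a
non-zero component $f$ in one of the copies of $V$. The stabilizer of $x$ preserves
the line $\kk f$, so $\rk_x \pi \geq 2k+2$ by Proposition~\ref{prop:summary}. This
shows that
$$
D_0(\pi) = D_{2k}(\pi) = \bP(\kk^b).
$$
The first assertion of the theorem is the case where $a=1$ and $b=0$. \qed

\subsection{Proof of Corollary~\ref*{cor:degree} when $p$ is odd}

Let $X$ be the blow-up of $\bP(V \oplus \kk) \cong \bP^N$ at the point $\bP(\kk)$.
The vector fields that come from $\fg$ vanish at this point, so the action lifts to
$X$. The projection $X \to \bP(V)$ is equivariant. Every stabilizer therefore
preserves a line in $V$, and Proposition~\ref{prop:summary} gives $D_{2k}(\pi) =
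\emptyset$. The variety $X$ is Fano. Since $N$ is odd and divisible by $p$, we have
$$
(-K_X)^N = (N+1)^N - (N-1)^N \equiv 2 \pmod p.
$$
This proves the corollary for odd $p$. \qed

\section{The case of characteristic two}
\label{sec:two}

\subsection{Setup}

Assume that $p=2$. Let $V$ be a vector space of dimension $n+1$, let $x_0, \dots, x_n$
be a basis of $V^*$, and let $\Lambda$ be the vector space of tuples $\beta =
(\beta_0, \dots, \beta_n)$ of alternating forms on $V^*$. Given $\beta \in \Lambda$,
extend
$$
\{\xi,\eta\} := \sum_{l=0}^n \beta_l(\xi,\eta)\, x_l^2, \qquad \xi, \eta \in V^*,
$$
to an alternating biderivation of $\Sym(V^*)$. These brackets are Poisson analogues
of the graded Clifford algebras studied in \cite{LeBruyn}, in which the relations
take values in a space of central quadrics.

Every derivation annihilates squares, so $\{\{\xi,\eta\},\zeta\} = 0$ for all linear
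forms $\xi$, $\eta$, $\zeta$. The Jacobiator of an alternating biderivation is a
derivation in each argument, so it vanishes identically. Hence each $\beta \in
\Lambda$ defines a quadratic Poisson structure $\pi_\beta$ on $\bP(V)$.

\subsection{Proof of Theorem~\ref*{thm:two}}

Fix a non-zero vector $v \in V$ and a linear form $\ell$ with $\ell(v)=1$. The map
$\xi \mapsto d(\xi/\ell)$ identifies $(\kk v)^0 \subset V^*$ with the cotangent space
at $[v]$. Under this identification, $\pi_\beta$ becomes the restriction of $\sum_l
x_l(v)^2 \beta_l$ to $(\kk v)^0$. Evaluation at $[v]$ is thus a surjective linear map
from $\Lambda$ to the space of alternating forms on the cotangent space.

Among the alternating forms on an $n$-dimensional space, those of rank at most $2k$
form a closed set of codimension $\binom{n-2k}{2}$. To see this in any characteristic,
note that a form of rank $2j$ is given by its radical and by a symplectic form on the
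quotient. Such forms therefore depend on $2j(n-2j) + \binom{2j}{2} = \binom{n}{2} -
\binom{n-2j}{2}$ parameters. It follows that the closed set
$$
Z_k := \bigl\{ (\beta,x) \in \Lambda \times \bP(V) \bigm| x \in D_{2k}(\pi_\beta) \bigr\}
$$
has dimension $\dim \Lambda + n - \binom{n-2k}{2}$. The general fiber of $Z_k \to
\Lambda$ is then empty or of dimension at most $n - \binom{n-2k}{2}$. Only finitely
many values of $k$ occur, so a general $\beta$ has this property for all of them.

Finally, if $n - 2k \geq 3$, then $\binom{n-2k}{2} \geq n-2k$, which gives $\dim
D_{2k}(\pi_\beta) \leq 2k$. \qed

\subsection{Proof of Corollary~\ref*{cor:degree} when $p=2$}

Choose an even number $n > 2k$ with $\binom{n-2k}{2} > n$. Theorem~\ref{thm:two} gives
a Poisson structure on $\bP^n$ with $D_{2k}(\pi) = \emptyset$, and $(-K_{\bP^n})^n =
(n+1)^n$ is odd. \qed

\begin{thebibliography}{DPPT26}

\bibitem[Aza26]{Aza}
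D.~Aza, \emph{A note on Bondal's conjecture}, preprint, arXiv:2604.07217, 2026.

\bibitem[Bea11]{Beauville}
A.~Beauville, \emph{Holomorphic symplectic geometry: a problem list}, Complex and
differential geometry, Springer Proc. Math., vol.~8, Springer, 2011, pp.~49--63.

\bibitem[Bon93]{Bondal}
A.~I. Bondal, \emph{Non-commutative deformations and Poisson brackets on projective
spaces}, Max-Planck-Institut f\"ur Mathematik preprint 93-67, 1993.

\bibitem[Dri83]{Drinfeld}
V.~G. Drinfeld, \emph{On constant quasiclassical solutions of the Yang--Baxter quantum
equation}, Soviet Math. Dokl. \textbf{28} (1983), 667--671.

\bibitem[DPPT26]{DPPT}
S.~Druel, J.~V. Pereira, B.~Pym, and F.~Touzet, \emph{Bondal's conjecture in dimension
five}, preprint, arXiv:2606.03424, 2026.

\bibitem[GP13]{GP}
M.~Gualtieri and B.~Pym, \emph{Poisson modules and degeneracy loci}, Proc. Lond. Math.
Soc. (3) \textbf{107} (2013), 627--654.

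\bibitem[Jac62]{Jacobson}
N.~Jacobson, \emph{Lie algebras}, Interscience, New York, 1962.

\bibitem[LB95]{LeBruyn}
L.~Le~Bruyn, \emph{Central singularities of quantum spaces}, J. Algebra \textbf{177}
(1995), 142--153.

\bibitem[Pol97]{Pol}
A.~Polishchuk, \emph{Algebraic geometry of Poisson brackets}, J. Math. Sci. (New York)
\textbf{84} (1997), 1413--1444.

\end{thebibliography}

\end{document}
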